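\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sc}{\mathscr S}
\newcommand{\F}{\mathscr F}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}

\title{Equating decomposition numbers without computing them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G43, 20C08, 17B37}

\begin{document}

\begin{abstract}
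James and Mathas showed that the decomposition numbers of the $q$--Schur
algebras in characteristic zero do not change when an empty runner is added
to the abacus. We prove this by comparing two Schur algebras in their
Gelfand--Tsetlin bases. The proof treats regular and singular partitions
together. It uses no canonical bases, no Kazhdan--Lusztig polynomials, and
neither the theorem of Ariki nor that of Varagnolo and Vasserot. A short
separate argument gives the corresponding result for the Fock space.
\end{abstract}

\maketitle

\section{Introduction}

Our conventions for labelling modules are those of \cite{JM}. General
references for Hecke algebras and $q$--Schur algebras are \cite{Donkin,Mathas}.

Here are parts of the decomposition matrices of two $q$--Schur algebras of
degree~$n$, where $q$ is a complex root of unity of order $e$.
$$
\begin{array}{l|cccc}
4&1\\ 3,1&1&1\\ 2^2&.&1&1\\ 2,1^2&1&1&1&1\\
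\multicolumn{5}{c}{n=4,\ e=2}
\end{array}
\qquad\qquad
\begin{array}{l|cccc}
7&1\\ 5,2&1&1\\ 4,3&.&1&1\\ 4,2,1&1&1&1&1\\
\multicolumn{5}{c}{n=7,\ e=3}
\end{array}
$$
Each label on the right comes from the label on the left by adding an empty
runner to its abacus. James and Mathas \cite{JM} proved that this operation
always preserves decomposition numbers.

Their proof compares the canonical bases of two Fock spaces, using the LLT
algorithm and a Heisenberg algebra, and then applies the theorems of Ariki
\cite{Ariki} and of Varagnolo and Vasserot \cite{VV}. Fayers
\cite{Fayers:general} obtained a more general result by calculating with the
bar involution. The shortest argument we know of was suggested by Goodman
(see \cite[\S3]{JM}) and written out for regular partitions by Qin
\cite{Qin:stingray}: one expresses both sides through parabolic
Kazhdan--Lusztig polynomials \cite{GW,VV} and compares alcoves. All three
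arguments need a formula for the decomposition numbers. For the $q$--Schur
algebra this is Lusztig's character formula, which rests on the work of
Kazhdan--Lusztig and Kashiwara--Tanisaki on affine Lie algebras; see
\cite[\S0.1]{VV}.

The simplification offered in this note is that no such formula is needed.
Each row of a Gelfand--Tsetlin pattern is a set of bead positions, so we can
add an empty runner to a whole pattern. We show that this changes the matrix
entries of the divided powers only by units which the Schur algebra can
absorb. This gives a homomorphism from one Schur algebra to an idempotent
truncation of the other, and two dimension counts finish the proof. We quote
only standard facts about a single Schur algebra: its generators, the
Gelfand--Tsetlin formulae, the eigenvalues of the Murphy elements, Jantzen's
sum formula and the basic properties of tilting modules. The last two
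sections, on the Fock space and on an example, are not used in the proof.

Several of the ideas have precedents. Chuang and Miyachi \cite{CM} showed
that there are Morita equivalences behind runner removal. Maksimau \cite{Mak}
related the KLR algebras for $e$ and $e+1$ by an idempotent truncation, and
Qin \cite{Qin:subdivision} connected this with the abacus. Seminormal forms
over a valuation ring are used in \cite{JM:Schaper,HM}. The principle that
only the non--invertible factors in Gelfand--Tsetlin formulae matter appears
in work of Webster \cite{Webster}.

\section{Abacuses and Weyl modules}

Fix integers $e\ge2$, $k\ge1$ and $0\le\alpha\le e$. A partition $\lambda$ of
length at most $k$ has {\sf beads} at the positions $\beta_i=\lambda_i+k-i$,
for $1\le i\le k$. The {\sf runners} of the $e$--abacus are the residue
classes modulo $e$. If $b=je+s$, with $0\le s<e$, set
$$b^+=\begin{cases} j(e+1)+s,&\text{if }s<\alpha,\\
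                    j(e+1)+s+1,&\text{if }s\ge\alpha.\end{cases}$$
The map $b\mapsto b^+$ is increasing and satisfies $(b+e)^+=b^++e+1$. It
takes the runners of the $e$--abacus bijectively to the runners of the
$(e+1)$--abacus other than runner~$\alpha$, which we call the {\sf new
runner}. Let $\lambda^+$ be the partition with beads at
$\beta_1^+,\dots,\beta_k^+$.

\begin{Example}
In the introduction $e=2$, $k=3$ and $\alpha=2$. The beads $4,2,1$ of
$(2,1^2)$ go to $6,3,1$, so $(2,1^2)^+=(4,2,1)$.
\end{Example}

Let $q$ and $q'$ be complex roots of unity of orders $e$ and $e+1$. For a
partition $\lambda$ of $n$ let $W^\lambda_q$ and $L^\lambda_q$ be the Weyl
module and the simple module of the $q$--Schur algebra $\Sc_{\C,q}(n,n)$. In
the labelling of \cite{JM}, $[W^\lambda_q:L^\mu_q]\ne0$ only if
$\mu\trianglerighteq\lambda$; that is, $W^\lambda_q$ has highest weight the
conjugate partition $\lambda'$. Our aim is the following result,
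\cite[Theorem~2.2]{JM}.

\begin{Theorem}\label{main}
For all partitions $\lambda$ and $\mu$ of $n$ with at most $k$ parts,
$$[W^\lambda_q:L^\mu_q]=[W^{\lambda^+}_{q'}:L^{\mu^+}_{q'}].$$
\end{Theorem}

The right hand side is read as zero if $|\lambda^+|\ne|\mu^+|$. The abacus of
$\mu^+$ cannot contain $e+1$ consecutive beads, so $\mu^+$ is
$(e+1)$--regular. The Schur functor therefore gives the corresponding result
for the Specht modules and simple modules of the Hecke algebras.

\begin{Corollary}
If, in addition, $\mu$ is $e$--regular then
$[S^\lambda_q:D^\mu_q]=[S^{\lambda^+}_{q'}:D^{\mu^+}_{q'}]$.
\end{Corollary}

We now recall what we need about Schur algebras. Let $\OO$ be the
localization of $\C[z]$ at $(z-1)$, with valuation $\val$, residue field $\C$
and field of fractions $K$. Put
$$t=q^{1/2}z^{e+1},\qquad t_+=(q')^{1/2}z^{e},\qquad x=t^2,\qquad x_+=t_+^2.$$
Then $x$ and $x_+$ reduce to $q$ and $q'$ modulo $z-1$, and
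\begin{equation}\label{parameters}
x^e=x_+^{e+1}.
\end{equation}
Until the end of Section~3 we use $t$; everything said applies equally
to~$t_+$. Write $[a]=(t^a-t^{-a})/(t-t^{-1})$, and note that $t-t^{-1}$ is a
unit of $\OO$.

Let $V(\lambda)$ be the irreducible $\mathbf U_t(\gl_k)$--module over $K$ of
highest weight $\lambda$, and let $V=\bigoplus_\lambda V(\lambda)$, summed
over the partitions of $n$ with at most $k$ parts. The Schur algebra
$\Sc=\Sc_{\OO,x}(k,n)$ is the centralizer of the Hecke algebra on
$(\OO^k)^{\otimes n}$. By \cite{BLM,Du} it is also the image in $\End_K V$ of
Lusztig's $\OO$--form of $\mathbf U_t(\gl_k)$, and it is generated by the
projections $1_\nu$ onto the weight spaces together with the divided powers
$E_r^{(a)}$ and $F_r^{(a)}$, for $1\le r<k$.

Fix a highest weight vector $w_\lambda\in V(\lambda)$. Among the
$\Sc$--lattices in $V(\lambda)$ which meet $Kw_\lambda$ in $\OO w_\lambda$
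there are a smallest and a largest, namely
$$\Delta_\OO(\lambda)=\Sc w_\lambda\qquad\text{and}\qquad
\nabla_\OO(\lambda)=\{\,w\in V(\lambda)\mid 1_\lambda\Sc w\subseteq\OO w_\lambda\,\}.$$
They are dual under the contravariant form with
$\langle w_\lambda,w_\lambda\rangle=1$. Their reductions $\Delta(\lambda)$
and $\nabla(\lambda)$ modulo $z-1$ are the standard and costandard modules of
the quasi--hereditary algebra $\Sc_{\C,q}(k,n)$. The head of
$\Delta(\lambda)$ is the simple module $L(\lambda)$.

{\sf Jantzen's sum formula} (see \cite{JM:Schaper}, \cite[Chapter~5]{Mathas}
and \cite{APW}) says that, in the Grothendieck group of $\Sc$--modules of
finite length,
\begin{equation}\label{Jantzen}
[\nabla_\OO(\lambda)/\Delta_\OO(\lambda)]
 =\sum_{i<j}\ \sum_{0<d<\beta_i-\beta_j}\val(x^d-1)\,\chi(\beta^{ijd}).
\end{equation}
Here $\beta^{ijd}$ is obtained from $(\beta_1,\dots,\beta_k)$ by replacing
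$\beta_i$ with $\beta_j+d$ and $\beta_j$ with $\beta_i-d$. The value of
$\chi$ on a sequence with a repeated term is zero. On any other sequence it
is $\pm[\Delta(\sigma)]$, where $\sigma$ has its beads at the terms of the
sequence and the sign is that of the permutation which sorts them into
decreasing order.

Finally, an $\Sc_{\C,q}(k,n)$--module $T$ is {\sf tilting} if it has both a
$\Delta$--filtration and a $\nabla$--filtration. In this case
\begin{equation}\label{End}
\dim\End(T)=\sum_\lambda\big(T:\Delta(\lambda)\big)^2 .
\end{equation}
The indecomposable tilting modules $T(\mu)$ are indexed by the partitions
of~$n$ with at most $k$ parts. A $\Delta$--filtration of $T(\mu)$ contains
$\Delta(\mu)$ once, and otherwise only modules $\Delta(\lambda)$ with
$\mu\vartriangleright\lambda$. Ringel duality for the $q$--Schur algebra gives
\begin{equation}\label{Ringel}
\big(T(\mu):\Delta(\lambda)\big)=[W^\lambda_q:L^\mu_q].
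\end{equation}
For these facts see \cite[\S\S4.1, 4.2 and the Appendix]{Donkin}.

\section{Patterns and $\mathbf U_t(\gl_k)$ --- the divided powers}

A {\sf pattern} is an array $P=(P_{ri})_{1\le i\le r\le k}$ of non--negative
integers such that
$$P_{r+1,i}\ge P_{ri}>P_{r+1,i+1}\qquad\text{for }1\le i\le r<k.$$
Its $r$th {\sf row} is the set $P_r=\{P_{r1},\dots,P_{rr}\}$, and
$P_0=\varnothing$. This row determines a partition $\lambda^{(r)}$, with
parts $P_{ri}-k+i$. The {\sf shape} of $P$ is $\lambda^{(k)}$, and its {\sf
weight} $\nu$ is given by $\nu_1+\dots+\nu_r=|\lambda^{(r)}|$. So knowing the
weight is the same as knowing the sum of each row.

Fix $1\le r<k$ and $\eps=\pm1$. Write $P\to Q$ if the patterns $P$ and $Q$
agree outside row~$r$ and $\eps(Q_{ri}-P_{ri})\ge0$ for all $i$. We think of
each bead $P_{ri}$ as moving to $Q_{ri}$ in steps of $\eps$, and we let
$Y(P,Q)$ be the set of positions which are vacated on the way. Thus $Y(P,Q)$
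is the union of the intervals from $P_{ri}$ (included) to $Q_{ri}$
(excluded). The entries of row $r+1$ separate the beads, so these intervals
are disjoint from each other and from $Q_r$. Set
$$c(P,Q)=\prod_{y\in Y(P,Q)}
   \frac{\prod_{b\in Q_{r+\eps}}[b-y]}{\prod_{b\in Q_r}[b-y]},
\qquad
\gamma(P,Q)=\prod_{y\in Y(P,Q)}
   \frac{\prod_{b\in Q_{r+\eps}}(x^b-x^y)}{\prod_{b\in Q_r}(x^b-x^y)}.$$

Let $G=-E_r$ if $\eps=1$, and $G=-F_r$ if $\eps=-1$. The {\sf
Gelfand--Tsetlin formulae}, in the form given in
\cite[Proposition~5.1]{MTZ}, say that $V(\lambda)$ has a basis $\{\xi_P\}$,
indexed by the patterns of shape $\lambda$, such that $\xi_P$ has the weight
of $P$ and, for all $r$ and $\eps$,
$$G\xi_P=\sum_{P\to Q,\ |Y(P,Q)|=1}c(P,Q)\,\xi_Q.$$
In particular, $\xi_P$ lies in an irreducible $\mathbf U_t(\gl_r)$--submodule
of highest weight $\lambda^{(r)}$. We rescale this basis by setting
$w_P=t^{-N(P)}\xi_P$, where $N(P)$ is the sum of $\binom b2$ over all entries
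$b$ of $P$. We take $w_\lambda=w_P$ for the pattern in which $P_{ri}=\beta_i$
for all $r$ and~$i$.

\begin{Proposition}\label{generators}
The $\OO$--algebra $\Sc$ is generated by the projections $1_\nu$ and the
operators $X=X_{r,\eps}$, for $1\le r<k$ and $\eps=\pm1$, given by
$$Xw_P=\sum_{P\to Q}\gamma(P,Q)\,w_Q.$$
\end{Proposition}

\begin{proof}
We first show, by induction on $a\ge1$, that
\begin{equation}\label{divided}
G^{(a)}\xi_P=\sum_{P\to Q,\ |Y(P,Q)|=a}c(P,Q)\,\xi_Q.
\end{equation}
Suppose that $P\to Q$ and that $Y=Y(P,Q)$ has $a$ elements. The patterns $Q'$
which lie one step before $Q$ on the way from $P$ correspond to the elements
$y\in Y$ with $y+\eps\notin Y$: we obtain $Q'$ by replacing $y+\eps$ with $y$
in $Q_r$. For this $Q'$,
$$c(P,Q')\,c(Q',Q)=c(P,Q)\prod_{y'\in Y\setminus\{y\}}\frac{[y-y'+\eps]}{[y-y']}.$$
The last product vanishes when $y+\eps\in Y$. Hence the coefficient of
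$\xi_Q$ in $GG^{(a-1)}\xi_P$ is $c(P,Q)$ times
$$\sum_{y\in Y}\ \prod_{y'\in Y\setminus\{y\}}
  \frac{t^\eps x^y-t^{-\eps}x^{y'}}{x^y-x^{y'}}=[a].$$
To see this equality, add up the residues of
$Z^{-1}\prod_{y\in Y}(t^\eps Z-t^{-\eps}x^y)/(Z-x^y)$. The residues at $0$
and $\infty$ are $t^{-\eps a}$ and $-t^{\eps a}$, and the residue at $x^y$ is
$t^\eps-t^{-\eps}$ times the summand for $y$. As $GG^{(a-1)}=[a]G^{(a)}$,
this proves \eqref{divided}.

Now $[b-y]=t^{-b-y}(x^b-x^y)/(t-t^{-1})$ and $|Q_{r+\eps}|-|Q_r|=\eps$.
Therefore $c(P,Q)$ is $\gamma(P,Q)\prod_{y\in Y}t^{-\eps y}$ times a unit of
$\OO$ which depends only on $r$, $\eps$, $a$ and the weight of $Q$. Also,
$N(Q)-N(P)$ is $\sum_{y\in Y}y$ if $\eps=1$, and $a-\sum_{y\in Y}y$ if
$\eps=-1$. So in the basis $\{w_P\}$ the factors $t^{-\eps y}$ cancel. It
follows that $1_{\nu'}G^{(a)}1_\nu$ is a unit multiple of $1_{\nu'}X1_\nu$
whenever $\nu'-\nu$ is the weight of $G^{(a)}$, for $a\ge0$. These account
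for all of the non--zero weight components of $X$ and of the $G^{(a)}$, so
the result follows.
\end{proof}

Let $\Gamma$ be the subalgebra of $\Sc$ consisting of the elements which are
diagonal in the basis $\{w_P\}$. We regard them as $\OO$--valued functions on
patterns. For example, $\Gamma$ contains every function of the weight.

\begin{Lemma}\label{Murphy}
For $1\le r\le k$ and $d\ge0$ the algebra $\Gamma$ contains the functions
$$p_{rd}(P)=\sum_{b\in P_r}\ \sum_{0\le y<b}x^{dy}
\qquad\text{and}\qquad P\longmapsto\sum_{b\in P_r}x^{db}.$$
\end{Lemma}

\begin{proof}
Up to an additive constant, $p_{rd}(P)$ is $x^{d(k-1)}\sum x^{d(j-i)}$,
summed over the nodes $(i,j)$ of $\lambda^{(r)}$. For $l\le n$, the sum of
the $d$th powers of the Murphy elements is central in the Hecke algebra of
$\mathfrak S_l$, and it acts on the irreducible module indexed by $\sigma$ as
$\sum_{(i,j)\in\sigma}x^{d(j-i)}$; see \cite[Chapter~3]{Mathas}. (We
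normalize the Murphy elements so that their eigenvalues are powers of $x$.)
Being central, this element acts on $(\OO^r)^{\otimes l}$ as an element of
$\Sc_{\OO,x}(r,l)$, which we lift to the $\OO$--form of $\mathbf U_t(\gl_r)$.
Multiply the lift by the sum of the $1_\nu$ with $\nu_1+\dots+\nu_r=l$, and
add over~$l$. This shows that $p_{rd}\in\Gamma$. The second function is
$r+(x^d-1)p_{rd}$.
\end{proof}

\section{The main theorem}

We begin with an elementary lemma.

\begin{Lemma}\label{functions}
Let $R$ be a unital $\OO$--algebra of $\OO$--valued functions on a finite
set~$\Pi$.
\begin{enumerate}
\item If $g\in R$ and every value of $g$ is a unit then $g^{-1}\in R$.
\item If $g\in R$ and $a\in\C$ then $R$ contains the characteristic function
of the set on which $g\equiv a$ modulo $z-1$.
\item For each $\pi\in\Pi$ let $A_\pi$ be a finite multiset of elements of
$\OO$. If $R$ contains $\pi\mapsto\sum_{a\in A_\pi}a^d$ for all $d\ge0$ then
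it contains $\pi\mapsto\prod_{a\in A_\pi}a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The polynomial $\varphi(Z)=\prod_\pi(Z-g(\pi))$ annihilates $g$. In (i) its
constant term is a unit. In (ii) write $\varphi=\varphi_1\varphi_2$, where
$\varphi_1$ collects the roots congruent to~$a$. The resultant of the two
factors is a unit, so $\psi_1\varphi_1+\psi_2\varphi_2=1$ for some
$\psi_i\in\OO[Z]$, and $(\psi_2\varphi_2)(g)$ is the required function. In
(iii) the product is the sum of the elementary symmetric functions of the
numbers $a-1$. Since $\Q\subset\OO$, Newton's identities express these in
terms of the power sums.
\end{proof}

Fix $m\ge0$, and let $\Lambda$ be the set of partitions $\lambda$ of $n$ with
at most $k$ parts and $|\lambda^+|=m$. Let $\Sc_+=\Sc_{\OO,x_+}(k,m)$, and
write $V_+$, $\Gamma_+$, $X_+$ and $\gamma_+$ for the objects attached to it.

Applying $b\mapsto b^+$ to every entry of a pattern $P$ gives a pattern
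$P^+$. As this map is increasing, we obtain exactly the patterns with no
entry on the new runner, and $P\to Q$ if and only if $P^+\to Q^+$. For
$\lambda\in\Lambda$ we identify $V(\lambda)$ with a subspace of
$V_+(\lambda^+)$ by setting $w_P=w_{P^+}$. Note that then
$w_\lambda=w_{\lambda^+}$. Let $f$ and $\hat f$ be the diagonal projections
of $V_+$ onto
$$\bigoplus_{\lambda\in\Lambda}V(\lambda)\qquad\text{and}\qquad
  \bigoplus_{\lambda\in\Lambda}V_+(\lambda^+),$$
respectively. Write $f=\sum_\nu f_\nu$, where $f_\nu$ retains those $w_{P^+}$
for which $P$ has weight~$\nu$.

\begin{Lemma}\label{idempotents}
The projections $f$, $f_\nu$ and $\hat f$ belong to $\Gamma_+$.
\end{Lemma}

\begin{proof}
All entries of the patterns for $\Sc_+$ lie in $I=\{0,\dots,m+k-1\}$. Since
$x_+$ reduces to $q'$, Lemma~\ref{functions}(ii) shows that the
characteristic function of any runner is given, for $b\in I$, by a polynomial
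in $x_+^b$ over $\OO$. So, by Lemma~\ref{Murphy}, $\Gamma_+$ contains the
function which counts the entries of a given row on a given runner. It also
contains the row sums. These functions take integer values, so by
Lemma~\ref{functions}(ii) again $\Gamma_+$ contains the characteristic
function of any set of patterns defined in terms of them.

The counts tell us whether a row avoids the new runner, that is, whether it
has the form $\{b^+\mid b\in B\}$. If it does then the counts and the row sum
determine $\sum_{b\in B}b$, because $(e+1)b-eb^+$ depends only on the runner
of $b^+$. Applying this to every row gives $f_\nu$ and $f$, and applying it
to row $k$ gives $\hat f$.
\end{proof}

\begin{Proposition}\label{homomorphism}
The action of $\Sc$ on $fV_+=\bigoplus_{\lambda\in\Lambda}V(\lambda)$ defines
a unital homomorphism $\Sc\to f\Sc_+f$.
\end{Proposition}

\begin{proof}
The algebra $f\Sc_+f$ acts faithfully on $fV_+$, and $1_\nu$ acts as $f_\nu$.
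By Proposition~\ref{generators} it remains to show that $X=X_{r,\eps}$ acts
as an element of $f\Sc_+f$.

Let $\Pi$ be the set of pairs $P\to Q$ with shape in $\Lambda$. The matrices
of $X$ and $fX_+f$ on $fV_+$ are supported on $\Pi$, where their entries are
$\gamma(P,Q)$ and $\gamma_+(P^+,Q^+)$. Let $R$ be the algebra of functions on
$\Pi$ spanned by the products $g(P^+)g'(Q^+)$, for $g,g'\in\Gamma_+$.
Multiplying the entries of $fX_+f$ by such a product gives $fg'X_+gf$. So it
is enough to find $\rho\in R$ such that
\begin{equation}\label{ratio}
\gamma(P,Q)=\rho(P,Q)\,\gamma_+(P^+,Q^+).
\end{equation}
Write $Y_+=Y(P^+,Q^+)$. By Lemma~\ref{Murphy}, for all $s$ and $d$ the
algebra $R$ contains
\begin{equation}\label{sums}
\sum_{b\in Q^+_s}x_+^{db}\qquad\text{and}\qquad\sum_{y\in Y_+}x_+^{dy};
\end{equation}
indeed, the second sum is $p_{rd}(Q^+)-p_{rd}(P^+)$ if $\eps=1$, and it is
$-x_+^d$ times this difference if $\eps=-1$.

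If $b$ is not on the new runner, define $b^-$ by $(b^-)^+=b$. By
\eqref{parameters} we have $x^{b^-}=\theta_bx_+^b$, where $\theta_b$ is a
unit which depends only on the runner of $b$. For $b,y\in I$, with $b$ not on
the new runner, set
$$h(b,y)=\begin{cases}
 1/(x_+^b-x_+^y),&\text{if $y$ is on the new runner},\\
 \theta_b,&\text{if $y$ is on the same runner as $b$},\\
 (\theta_bx_+^b-\theta_yx_+^y)/(x_+^b-x_+^y),&\text{otherwise}.
\end{cases}$$
Thus $h(b,y)(x_+^b-x_+^y)$ is $1$ if $y$ is on the new runner, and
$x^{b^-}-x^{y^-}$ if it is not. The set $Y_+$ consists of the image of
$Y(P,Q)$ together with some positions on the new runner. Hence \eqref{ratio}
holds with
$$\rho=\rho_{r+\eps}/\rho_r,\qquad\text{where}\qquad
  \rho_s(P,Q)=\prod_{b\in Q^+_s}\ \prod_{y\in Y_+}h(b,y).$$

Each difference in the definition of $h$ is a unit, since it reduces to a
difference of two distinct powers of $q$ or of $q'$. So the values of $h$ are
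units and, by Lemma~\ref{functions}(i), on each pair of runners $h$ is given
by a polynomial in $x_+^b$ and $x_+^y$ over $\OO$. Using the characteristic
functions of the runners we can combine these into a single polynomial.
Consequently, for each $d\ge0$ the sum of $h(b,y)^d$ over $Q_s^+\times Y_+$
is an $\OO$--linear combination of products of the functions \eqref{sums}.
Now Lemma~\ref{functions}(iii) gives $\rho_s\in R$, and
Lemma~\ref{functions}(i) gives $\rho\in R$.
\end{proof}

We therefore have an exact functor $M\mapsto fM$ from $\Sc_+$--modules to
$\Sc$--modules, which commutes with reduction modulo $z-1$. From here on, a
module labelled by a partition of the form $\lambda^+$ is a module for
$\Sc_+$.

\begin{Proposition}\label{Weyl}
If $\lambda\in\Lambda$ then $f\Delta(\lambda^+)\cong\Delta(\lambda)$ and
$f\nabla(\lambda^+)\cong\nabla(\lambda)$.
\end{Proposition}

\begin{proof}
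Both $f\Delta_\OO(\lambda^+)$ and $f\nabla_\OO(\lambda^+)$ are
$\Sc$--lattices in $V(\lambda)$ which meet $Kw_\lambda$ in $\OO w_\lambda$.
Therefore
$$\Delta_\OO(\lambda)\subseteq f\Delta_\OO(\lambda^+)\subseteq
  f\nabla_\OO(\lambda^+)\subseteq\nabla_\OO(\lambda).$$
It suffices to show that $\nabla_\OO(\lambda)/\Delta_\OO(\lambda)$ and
$f\big(\nabla_\OO(\lambda^+)/\Delta_\OO(\lambda^+)\big)$ have the same length
over $\OO$, for then the two outer inclusions are equalities.

In \eqref{Jantzen} only the terms with $d=ae$ contribute for $\lambda$, and
only those with $d=a(e+1)$ contribute for $\lambda^+$. The same values of $a$
occur, because $\beta_j+ae<\beta_i$ if and only if
$\beta_j^++a(e+1)<\beta_i^+$. The valuations agree by \eqref{parameters}.
The sequence for $\lambda^+$ is the image of the sequence for $\lambda$ under
the increasing map $b\mapsto b^+$. So either $\chi$ vanishes on both, or its
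values are $\pm[\Delta(\sigma)]$ and $\pm[\Delta(\sigma^+)]$, with the same
sign, for some $\sigma\in\Lambda$. Since
$\dim f\Delta(\sigma^+)=\dim_KV(\sigma)=\dim\Delta(\sigma)$, the two lengths
are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $m=|\mu^+|$, so that $\mu\in\Lambda$. Let $\sigma\in\Lambda$ and put
$T=T(\sigma^+)$. The idempotent $\hat f$ is central in $\Sc_+$ and $T$ is
indecomposable, so $\hat fT=T$. Hence all of the standard, costandard and
simple factors of $T$ are labelled by partitions $\tau^+$ with
$\tau\in\Lambda$. By Proposition~\ref{Weyl}, $fT$ is a tilting module and
\begin{equation}\label{multiplicities}
\big(fT:\Delta(\tau)\big)=
\begin{cases}\big(T:\Delta(\tau^+)\big),&\text{if }\tau\in\Lambda,\\
             0,&\text{otherwise.}\end{cases}
\end{equation}

As $f$ fixes $w_{\tau^+}$, it kills no composition factor $L(\tau^+)$ of $T$.
An endomorphism of~$T$ which vanishes on $fT$ has its image killed by $f$, so
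it is zero. Thus the restriction map $\End_{\Sc_+}(T)\to\End_\Sc(fT)$ is
injective, and by \eqref{End} and \eqref{multiplicities} it is an
isomorphism. Therefore $fT$ is indecomposable, say $fT\cong T(\sigma^*)$.

By \eqref{multiplicities}, $\sigma^*$ lies in $\Lambda$, it dominates
$\sigma$, and it determines $\sigma$. So $\sigma\mapsto\sigma^*$ is a
permutation of the finite set $\Lambda$ with
$\sigma^*\trianglerighteq\sigma$ for all $\sigma$, and hence it is the
identity. In particular, $fT(\mu^+)\cong T(\mu)$. The theorem now follows by
applying \eqref{Ringel} to both sides of \eqref{multiplicities}.
\end{proof}

\begin{Remark}
Since $L(\lambda)$ is the image of the natural map
$\Delta(\lambda)\to\nabla(\lambda)$, the proof of Proposition~\ref{Weyl} also
gives $fL(\lambda^+)\cong L(\lambda)$. Hence
$[\Delta(\lambda):L(\mu)]=[\Delta(\lambda^+):L(\mu^+)]$, so
Theorem~\ref{main} remains true when modules are labelled by their highest
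weights. Compare the conjugate runner removal theorem of Fayers
\cite{Fayers:another}.
\end{Remark}

\section{The Fock space}

James and Mathas deduce Theorem~\ref{main} from an identity of polynomials,
\cite[Theorem~4.5]{JM}. We did not need this identity, but it too has a short
proof. The method is that of Fayers \cite[\S5]{Fayers:general}; by working
with exactly $k$ beads we avoid his calculations.

The algebra of $v$--wedges is generated over $\Q(v)$ by elements $u_b$, for
$b\in\Z$. If $a\equiv b\pmod e$ then $u_au_b=-u_bu_a$. Otherwise, for $a<b$,
\begin{equation}\label{wedge}
u_au_b=-v^{-1}u_bu_a+(v^{-2}-1)\sum_{0<j<l/2}(-v)^{1-j}u_{c_{l-j}}u_{c_j},
\end{equation}
where $a=c_0<c_1<\dots<c_l=b$ are the positions from $a$ to $b$ which lie on
the runner of $a$ or of $b$. The monomials with strictly decreasing
subscripts form a basis \cite{KMS}; we use the conventions of
\cite[\S2]{LT}.

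Let $\F_r$ be the span of the partitions with at most $r$ parts. We identify
$\lambda\in\F_r$ with $u_{\beta_1}\cdots u_{\beta_r}$, where now
$\beta_i=\lambda_i+r-i$. Define a semilinear map on $\F_r$ by
$\overline v=v^{-1}$ and
$$\overline{u_{\beta_1}\cdots u_{\beta_r}}
   =(-1)^{\binom r2}v^{\delta}\,u_{\beta_r}\cdots u_{\beta_1},$$
where $\delta$ is the number of pairs of beads on different runners. For
$r\ge|\lambda|$ this is Leclerc and Thibon's definition of the bar involution
on the Fock space. They show that $\overline\lambda-\lambda$ involves only
partitions strictly dominated by $\lambda$. Their canonical basis element
$B_\mu=\sum_\lambda b_{\lambda\mu}(v)\lambda$ is the unique bar invariant
element such that all coefficients of $B_\mu-\mu$ lie in $v\Z[v]$; see
\cite[\S\S3, 4]{LT}. Write $b^+_{\lambda\mu}(v)$ for the polynomials defined
with $e+1$ in place of $e$.

\begin{Theorem}
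If $\lambda$ and $\mu$ have at most $k$ parts then
$b_{\lambda\mu}(v)=b^+_{\lambda^+\mu^+}(v)$.
\end{Theorem}

\begin{proof}
We claim that the projection $\F_{r+1}\to\F_r$, which kills the partitions
with $r+1$ parts, commutes with the bar map. By \eqref{wedge} its kernel is
the span of all monomials with positive subscripts, so the kernel is bar
stable. If $\beta_{r+1}=0$, move $u_0$ to the right hand end of
$u_0u_{\beta_r}\cdots u_{\beta_1}$. Modulo the kernel, passing a bead gives a
factor $-1$ if that bead is on the runner of $0$, and $-v^{-1}$ if it is not.
These factors cancel the contribution of the bead at $0$ to
$(-1)^{\binom{r+1}2}v^\delta$. The relations are unchanged when all
subscripts are lowered by $1$, so the claim follows. Hence the image of
$B_\mu$ in $\F_k$ is bar invariant. By triangularity it is the only bar
invariant element of $\F_k$ which differs from $\mu$ by a
$v\Z[v]$--combination of partitions.

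The relations and the bar map refer only to the order of the positions and to
which of them share a runner. So $u_b\mapsto u_{b^+}$ defines a homomorphism
from the algebra for $e$ to the algebra for $e+1$. On $\F_k$ it sends
$\lambda$ to $\lambda^+$ and commutes with the bar map. By uniqueness it
sends the image of $B_\mu$ to the image of the canonical basis element
indexed by $\mu^+$.
\end{proof}

\section{An example}

Take $e=2$, $k=3$, $\alpha=2$ and $\lambda=(2)$, so that $\lambda^+=(4)$. A
pattern of either shape is determined by $(P_{11},P_{21})$. Six of the
fifteen patterns of shape $(4)$ avoid the new runner.
$$\begin{array}{cc|cc|c}
P&\text{weight}&P^+&\text{weight}&\text{length}\\\hline
(4,4)&(2,0,0)&(6,6)&(4,0,0)&0\\
(3,4)&(1,1,0)&(4,6)&(2,2,0)&1\\
(3,3)&(1,0,1)&(4,4)&(2,0,2)&1\\
(2,4)&(0,2,0)&(3,6)&(1,3,0)&0\\
(2,3)&(0,1,1)&(3,4)&(1,1,2)&1\\
(2,2)&(0,0,2)&(3,3)&(1,0,3)&0
\end{array}$$
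For a partition with one part, the length of a weight space of
$\nabla_\OO/\Delta_\OO$ is the valuation of the corresponding quantum
multinomial coefficient. The last column gives this length. It is the same
for $P$ at $e=2$ as for $P^+$ at $e=3$, as the proof of
Proposition~\ref{Weyl} predicts.

\end{document}
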